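\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The minimal growth of mock theta functions with prescribed shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

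\begin{abstract}
A mock theta function is determined by its shadow only up to weakly holomorphic modular forms, and one would like to choose it so that its coefficients grow as slowly as possible. This growth is measured by the effective central charge. We find all unary theta shadows for which the minimal effective central charge is at least $2$, and we compute it exactly for each of them. They are indexed by the integers that $3a^2-b^2$ represents primitively. It follows that $2$ is the best possible asymptotic upper bound. We also obtain the exact minimal pole order for infinitely many of the weight one mock Jacobi forms of Dabholkar, Murthy, and Zagier, and for the mock theta functions of every prime order $p\equiv 11\pmod{12}$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The growth of the coefficients of a modular object is governed by its poles at the cusps. The number $p(n)$ of partitions of $n$ is the basic example. With $q:=e^{2\pi i\tau}$ and Dedekind's function $\eta(\tau):=q^{\frac1{24}}\prod_{n\geq1}(1-q^n)$, we have
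\[
\sum_{n\geq0}p(n)q^{n-\frac1{24}}=\frac1{\eta(\tau)},
\]
and the pole of order $\frac1{24}$ leads to $\log p(n)\sim\pi\sqrt{2n/3}$. More generally, if a vector-valued mock modular form for the full modular group has a pole of order $\frac c{24}$, then its coefficients grow at the exponential rate $\pi\sqrt{2cn/3}$. The number $c$ is called its \emph{effective central charge} (some authors shift it by one). Ramanujan's three mock theta functions of order $7$, for instance, form a vector with $c=\frac17$.

By the work of Zwegers \cite{Zw}, mock theta functions are holomorphic parts of harmonic Maass forms of weight $\frac12$ whose shadows are unary theta series of weight $\frac32$. These series are the first Taylor coefficients, in the elliptic variable, of Jacobi theta functions. For $m\in\N$ they form the vector
\[
\vartheta_m(\tau):=\sum_{r\in\Z}r\,q^{\frac{r^2}{4m}}\,\ee_r ,
\]
where the $\ee_r$ are basis vectors indexed by $r\pmod{2m}$. This vector splits into irreducible pieces. Those which do not come from a smaller index are labelled by the sign vectors $\alpha=(\alpha_p)_{p\mid m}$ that are \emph{odd}, meaning that $\prod_p\alpha_p=-1$. We denote them by $\vartheta_{m,\alpha}$ (see Subsection \ref{sub:weil}).

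Adding a weakly holomorphic modular form to a mock theta function changes its growth but not its shadow. We therefore define
\[
c(m,\alpha):=\text{the least effective central charge of a mock modular form with shadow }\vartheta_{m,\alpha}.
\]

The problem of determining this number arose in the work of Dabholkar, Murthy, and Zagier \cite{DMZ} on black holes. They obtained a general theory for their mock Jacobi forms of weight two. For their weight one family, which corresponds to mock theta functions, they found no general structure and reported on computations for $m\leq100$ \cite[Subsection 9.5]{DMZ}. Cheng and Duncan \cite{CD} then classified the \emph{optimal} case, in which $c(m,\alpha)$ has the smallest conceivable value $\frac6m$. There are $34$ such pairs $(m,\alpha)$, and they account for the forms of umbral moonshine. The effective central charge has since become an object of study for invariants of $3$-manifolds \cite{GJ}. Minimizing it is one proposal for selecting the mock modular partner of a false theta function, see \cite[Subsection 3.4]{Ja} and \cite{CDS}.

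Upper bounds for general $m$ come from writing mock theta functions as indefinite theta series divided by a power of $\eta$, as was done by Zagier \cite{Za} and by Li and Schwagenscheidt \cite{LS}. The denominator $\eta^3$ gives $c(m,\alpha)\leq3$, and equality holds for $m=2$, the case of Mathieu moonshine. We are not aware of an earlier exact evaluation of $c(m,\alpha)$ on an infinite family.

In this paper we determine $c(m,\alpha)$ whenever it is at least $2$. The answer depends on the arithmetic of $\Q(\sqrt3)$. Let
\[
\mathcal N:=\left\{3a^2-b^2>0:\ a,b\in\Z,\ \gcd(a,b)=1\right\}=\{2,3,11,23,26,39,47,59,66,\dots\}.
\]
For $m\in\mathcal N$ define a sign vector $\alpha^{(m)}$ by
\begin{equation}\label{alpham}
\alpha^{(m)}_p:=\leg p3^{e}\quad\text{if }p^e\,\|\,m\text{ and }p\neq3,\qquad\qquad \alpha^{(m)}_3:=-1\quad\text{if }3\mid m.
\end{equation}
It is odd, because either $m\equiv2\pmod3$ or $m\equiv3\pmod9$.

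\begin{theorem}\label{main}
Let $m\in\N$ and let $\alpha$ be odd. We have $c(m,\alpha)\geq2$ if and only if $m\in\mathcal N$ and $\alpha=\alpha^{(m)}$. In this case
\[
c(m,\alpha)=
\begin{cases}
2+\frac2m&\text{if }3\nmid m,\\[2pt]
2&\text{if }3\mid m\text{ and }\alpha_p=1\text{ for all }p\neq3,\\[2pt]
2+\frac{18}m&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} settles the worst case of the minimization problem, but not the whole problem. For the remaining pairs $(m,\alpha)$ it gives the inequality $c(m,\alpha)<2$ and not the exact value.
\end{remark}

In particular we obtain the optimal uniform bounds.

\begin{corollary}\label{corbound}
We have $c(m,\alpha)\leq\frac{25}{11}$ for all $m>2$, with equality only for $m=66$ and $\alpha=\alpha^{(66)}$. Moreover
\[
\limsup_{m\to\infty}\ \max_\alpha\ c(m,\alpha)=2.
\]
\end{corollary}

Our first application concerns the primitive mock Jacobi form $\Phi^0_{1,m}$ of \cite{DMZ}, which has weight one and index $m$. Its shadow is a non-zero multiple of $\sum_\alpha\vartheta_{m,\alpha}$, and it is defined up to weak Jacobi forms. Let $D(m)$ be the least $D$ for which it can be chosen so that its coefficient of $q^ne^{2\pi irz}$ vanishes whenever $r^2-4mn>D$.

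\begin{corollary}\label{corDMZ}
Let $m\geq2$. We have $D(m)<\frac m3$ unless $m\in\mathcal N$. For $m\in\mathcal N$, the number $D(m)$ equals $\frac{m+1}3$, $\frac m3$, and $\frac m3+3$ in the three cases of Theorem \ref{main}, respectively. In particular $D(p)=\frac{p+1}3$ for every prime $p\equiv11\pmod{12}$.
\end{corollary}

Our second application concerns the mock theta functions of prime order $p\geq5$ in the sense of Zagier \cite{Za}. Their shadows have the components
\[
\sum_{r\equiv j\ (\mathrm{mod}\ p)}\leg{12}r r\,q^{\frac{r^2}{24p}},
\]
so that $m=6p$ and $\alpha=(-1,-1,-1)$. For $p=5$ and $p=7$ one recovers functions of Ramanujan, and further small orders, including $p=11$, have been studied individually (see \cite[Subsection 3.4]{Ja} and \cite{CDS}).

\begin{corollary}\label{corp}
The least effective central charge of a mock theta vector of prime order $p\geq5$ is $2+\frac3p$ if $p\equiv11\pmod{12}$. For all other $p$ it is less than $2$.
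\end{corollary}

Let us indicate the proof. By duality, $\frac1{24}c(m,\alpha)$ is the largest order of vanishing of a cusp form of weight $\frac32$ that is not orthogonal to $\vartheta_{m,\alpha}$. If this order is at least $\frac1{12}$, then the cusp form is $\eta^2$ times a form of weight $\frac12$, and the latter is a theta series by the Serre--Stark theorem. It remains to compute an inner product. Hecke \cite{He} discovered that $\eta^2$ is an indefinite theta series for $\Q(\sqrt3)$. Using his lattice, we realize the products of theta series that occur, for all $m$ at once, as special values of one family of non-holomorphic modular forms of weight one. The inner product with $\eta^2$ is constant in this family, so it can be evaluated at $m=3$, where it is visibly positive. The device of viewing such inner products as special values of theta lifts is also used in \cite{LS}.

The paper is structured in the following way. Section \ref{sec:prelim} collects what we need about Weil representations, modular forms of weight $\frac12$, and harmonic Maass forms. In Section \ref{sec:theta} we construct cusp forms of order at least $\frac1{12}$ and compute their inner products with $\vartheta_m$. In Section \ref{sec:proof} we show that there are no further cusp forms of this kind, and we prove Theorem \ref{main} and its corollaries.

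\section{Preliminaries}\label{sec:prelim}

We write $\tau=u+iv$ and $e(x):=e^{2\pi ix}$. The $p$-adic valuation is denoted by $\ord_p$. For a non-zero vector of $q$-series $f$, we let $\ord(f)$ be the smallest exponent that occurs in it.

\subsection{Weil representations}\label{sub:weil}
Let $S$ and $T$ be the standard generators of the metaplectic group $\Mp_2(\Z)$. The character $\psi$ of $\eta$ is given by $\psi(T)=e(\frac1{24})$ and $\psi(S)=e(-\frac18)$. Let $V_m$ be the space with orthonormal basis $\ee_r$, $r\in\Z/2m\Z$. It carries the unitary Weil representation
\[
\rho_m(T)\ee_r=e\left(\frac{r^2}{4m}\right)\ee_r,\qquad
\rho_m(S)\ee_r=\frac{e(-\frac18)}{\sqrt{2m}}\sum_{s\ (\mathrm{mod}\ 2m)}e\left(-\frac{rs}{2m}\right)\ee_s.
\]
For a representation $W$ we denote by $M_k(W)$ and $S_k(W)$ the spaces of holomorphic modular forms and of cusp forms of weight $k$ with values in $W$. The Petersson inner product is
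\[
\langle f,g\rangle:=\int_{\SL_2(\Z)\backslash\mathbb H}\sum_rf_r(\tau)\overline{g_r(\tau)}\,v^k\,\frac{du\,dv}{v^2}.
\]
The first two Taylor coefficients in $z$ of $\sum_{r\in\Z}q^{\frac{r^2}{4m}}e(rz)\ee_r$ yield
\[
\theta_m:=\sum_{r\in\Z}q^{\frac{r^2}{4m}}\ee_r\in M_{\frac12}(V_m),\qquad\vartheta_m\in S_{\frac32}(V_m).
\]
Their components are denoted by $\theta_{m,r}$ and $\vartheta_{m,r}$.

For a prime $p\mid m$, let $a_p$ be congruent to $-1$ modulo the $p$-part of $2m$ and to $1$ modulo the remaining part. Set $\sigma_p\ee_r:=\ee_{a_pr}$. The product of all $\sigma_p$ sends $\ee_r$ to $\ee_{-r}$. For $d^2\mid m$ there is the equivariant embedding
\[
U_d:V_{m/d^2}\to V_m,\qquad \ee_s\mapsto\sum_{r\equiv ds\ (\mathrm{mod}\ \frac{2m}d)}\ee_r.
\]
It is a multiple of an isometry, and its adjoint satisfies
\begin{equation}\label{adjoint}
U_d^*\theta_m=\theta_{m/d^2},\qquad U_d^*\vartheta_m=d\,\vartheta_{m/d^2}.
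\end{equation}
If $p^2\mid m$, then the orthogonal projection $P_p$ onto the image of $U_p$ is given by
\[
P_p\ee_r=\frac1p\sum_{j\ (\mathrm{mod}\ p)}\ee_{r+\frac{2mj}p}\quad\text{if }p\mid r,\qquad\qquad P_p\ee_r=0\quad\text{if }p\nmid r.
\]
The operators $\sigma_p$ and $P_p$ commute with each other and with $\rho_m$. For any sign vector $\alpha=(\alpha_p)_{p\mid m}$, even or odd, define the orthogonal projection
\begin{equation}\label{projector}
P_{m,\alpha}:=\prod_{p^2\mid m}(1-P_p)\prod_{p\mid m}\frac{1+\alpha_p\sigma_p}2,
\end{equation}
and set
\[
W_{m,\alpha}:=P_{m,\alpha}V_m,\qquad\theta_{m,\alpha}:=P_{m,\alpha}\theta_m,\qquad\vartheta_{m,\alpha}:=P_{m,\alpha}\vartheta_m.
\]
Note that $\theta_{m,\alpha}=0$ if $\alpha$ is odd, and that $\vartheta_{m,\alpha}=0$ if $\alpha$ is even.

\begin{lemma}\label{support}
Let $r\in\Z$. Suppose that for every prime $p\mid m$ one of the following holds:
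\begin{enumerate}
\item $p\nmid r$;
\item $\alpha_p=1$ and $\ord_p(r)\geq\ord_p(2m)$;
\item $p=2$ and $1\leq\ord_2(r)\leq\ord_2(m)-2$.
\end{enumerate}
Then $P_{m,\alpha}\ee_r\neq0$. In particular, $e(\frac{r^2}{4m})$ is an eigenvalue of $T$ on $W_{m,\alpha}$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, $V_m$ is a tensor product over the primes dividing $2m$, and $\sigma_p$ and $P_p$ act only on the factor at $p$. Hence the coefficient of $\ee_r$ in $P_{m,\alpha}\ee_r$ is a product of local factors. The factor at $p$ is $\frac12$ in case (1), and it is $1$ or $1-\frac1p$ in case (2). In case (3) the four numbers $\pm r$ and $\pm r+m$ are distinct modulo the $2$-part of $2m$, so the factor is $\frac14$.
\end{proof}

We require the following result of Skoruppa \cite[Satz 1.8]{Sk}.

\begin{proposition}\label{skoruppa}
The representations $W_{m,\alpha}$ are irreducible and pairwise non-isomorphic, and
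\[
V_m=\bigoplus_{d^2\mid m}\ \bigoplus_\alpha U_dW_{m/d^2,\alpha}.
\]
\end{proposition}

For different values of $m$ the representations are distinguished by the order of $T$, which is $4m$ on $W_{m,\alpha}$ by Lemma \ref{support}.

\subsection{Modular forms of weight $\frac12$}
The theorem of Serre and Stark \cite{SS} states that every holomorphic modular form of weight $\frac12$ on a congruence subgroup is a linear combination of series $\sum_{k\in\Z}\chi(k)q^{tk^2}$, with $\chi$ periodic and $t\in\Q^+$. We use it in the following vector-valued form, which goes back to \cite{Sk}.

\begin{proposition}\label{serrestark}
The space $M_{\frac12}(W_{m,\alpha}\otimes\psi^{-2})$ has dimension at most one. If it contains some $h\neq0$, then
\[
W_{m,\alpha}\otimes\psi^{-2}\cong W_{n,\beta}
\]
for some $n\in\N$ and some even $\beta$, and $\ord(h)\in\{0,\frac1{4n}\}$.
\end{proposition}

\begin{proof}
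The components of $h$ are modular forms on a congruence subgroup. If $t=\frac cd$ and $\chi$ has period $N$, then the substitution $r=2cNk$ expresses $\sum_k\chi(k)q^{tk^2}$ through the components of $\theta_{cdN^2}$. By \eqref{adjoint} and Proposition \ref{skoruppa}, the components of $h$ therefore lie in a finite sum of spaces $Y_{n,\beta}$, where $\beta$ is even and $Y_{n,\beta}$ is the span of the components of $\theta_{n,\beta}$.

Under the slash action, $Y_{n,\beta}$ is dual to $W_{n,\beta}$. These modules are thus irreducible and pairwise non-isomorphic. The components of $h$ span an irreducible submodule of their sum, which must be one of them. Hence $h=J\theta_{n,\beta}$ for an isomorphism $J:W_{n,\beta}\to W_{m,\alpha}\otimes\psi^{-2}$. The pair $(n,\beta)$ is determined by $(m,\alpha)$, and $J$ is unique up to a scalar by Schur's Lemma. Finally, the coefficient of $q^{\frac1{4n}}$ in $\theta_{n,\beta}$ is $2P_{n,\beta}\ee_1$, which is non-zero by Lemma \ref{support}.
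\end{proof}

\subsection{Harmonic Maass forms}
We follow Bruinier and Funke \cite{BF}. A \emph{harmonic Maass form} of weight $\frac12$ for $\overline{\rho_m}$ is a smooth function $F:\mathbb H\to V_m$ which transforms with weight $\frac12$ and representation $\overline{\rho_m}$, which is annihilated by the hyperbolic Laplace operator of that weight, and which differs from a finite Fourier sum $\sum_{x\leq0}\sum_rc_F(x,r)q^x\ee_r$ by an exponentially decaying function as $v\to\infty$. Its holomorphic part
\[
F^+(\tau)=\sum_{x\gg-\infty}\ \sum_rc_F(x,r)q^x\ee_r
\]
is a \emph{mock modular form}, with effective central charge $-24\ord(F^+)$. The terms with $x<0$ form its \emph{principal part}, and its \emph{shadow} is
\[
\xi(F):=2iv^{\frac12}\,\overline{\frac{\partial F}{\partial\overline\tau}}\in S_{\frac32}(V_m).
\]

We need two facts. First, every finite sum $\sum_{x<0}\sum_rc(x,r)q^x\ee_r$ which is supported on $x\equiv-\frac{r^2}{4m}\pmod1$ and is odd in $r$ is the principal part of a harmonic Maass form \cite[Proposition 3.11]{BF}. Second, if $f\in S_{\frac32}(V_m)$ has coefficients $c_f(x,r)$, then by \cite[Proposition 3.5]{BF}
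\begin{equation}\label{pairing}
\langle f,\xi(F)\rangle=\sum_{x>0}\sum_rc_f(x,r)\,c_F(-x,r).
\end{equation}

For $0\neq g\in S_{\frac32}(V_m)$, let $c(g)$ be the least effective central charge of a mock modular form with shadow $g$. Thus $c(m,\alpha)=c(\vartheta_{m,\alpha})$.

\begin{proposition}\label{duality}
We have
\[
c(g)=24\max\left\{\ord(f):\ f\in S_{\frac32}(V_m),\ \langle f,g\rangle\neq0\right\}.
\]
If $g$ takes values in a subrepresentation $W$, then it suffices to consider $f\in S_{\frac32}(W)$.
\end{proposition}

\begin{proof}
Let $\mu$ denote the maximum. If $\xi(F)=g$, then \eqref{pairing} shows that $\ord(F^+)\leq-\mu$.

Conversely, the linear form $f\mapsto\langle f,g\rangle$ vanishes on the common kernel of the finitely many linear forms $f\mapsto c_f(x,r)$ with $0<x\leq\mu$. It is therefore a linear combination of them. Since $c_f(x,r)$ is odd in $r$, we may take the coefficients of this combination to be odd in $r$. Let $F$ be a harmonic Maass form whose principal part has these coefficients. Then $\xi(F)=g$ by \eqref{pairing}, and $\ord(F^+)\geq-\mu$.

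For the last claim, note that the orthogonal projection of $f$ to $W$ has the same inner product with $g$ and no smaller order.
\end{proof}

\section{Non-holomorphic theta functions for $\Q(\sqrt3)$}\label{sec:theta}

Let $\OO:=\Z[\sqrt3]$, which is a principal ideal domain. We write $z'$ for the conjugate of $z\in\Q(\sqrt3)$.

\subsection{A family of weight one forms}
For $z=x+y\sqrt3\in\OO$ set
\[
\varphi_2(z):=\begin{cases}(-1)^y&\text{if }x+y\text{ is odd},\\0&\text{otherwise,}\end{cases}
\qquad\varphi_3(z):=\leg x3,\qquad\varphi:=\varphi_2\varphi_3.
\]
These are characters modulo $2$, $\sqrt3$, and $2\sqrt3$, respectively, and they are invariant under conjugation. We have $\varphi(-1)=-1$. The character $\varphi$ is the one in Hecke's formula for $\eta^2$.

Equip $\Q(\sqrt3)$ with the quadratic form $Q(z):=\frac{zz'}{12}=\frac{x^2}{12}-\frac{y^2}4$. Then $L_0:=2\sqrt3\,\OO$ is an even lattice with dual $\OO$, and its Weil representation is $\rho_3\otimes\overline{\rho_1}$. As a vector in this representation,
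\[
\varphi=\mathfrak u_0\otimes\ee_0+\mathfrak u_1\otimes\ee_1,\qquad\text{where}\quad \mathfrak u_0:=\ee_1-\ee_5,\quad \mathfrak u_1:=\ee_2-\ee_4\in V_3.
\]
With respect to $\mathfrak u_0,\mathfrak u_1$, the operators $\rho_3(T)$ and $\rho_3(S)$ have the matrices
\[
e\left(\tfrac1{12}\right)\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
-i\,\frac{e(-\frac18)}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
These are the matrices of $\psi^2\rho_1$. Hence
\begin{equation}\label{eigen}
\left(\rho_3\otimes\overline{\rho_1}\right)(\gamma)\,\varphi=\psi^2(\gamma)\,\varphi\qquad\text{for all }\gamma\in\Mp_2(\Z).
\end{equation}
It also follows that both $\theta_{1,0}\mathfrak u_0+\theta_{1,1}\mathfrak u_1$ and $\eta^{-2}\vartheta_3$ lie in $M_{\frac12}(W_{3,(-1)}\otimes\psi^{-2})$. They have the same constant term, so Proposition \ref{serrestark} gives the classical identities
\begin{equation}\label{seed}
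\vartheta_{3,1}=\eta^2\theta_{1,0},\qquad\vartheta_{3,2}=\eta^2\theta_{1,1}.
\end{equation}

For $t\in\R$ and $z\in\OO$, put $x_t:=\frac12(e^tz+e^{-t}z')$ and $y_t:=\frac12(e^tz-e^{-t}z')$. Define
\begin{align*}
A_t(\tau)&:=v^{\frac12}\sum_{z\in\OO}\varphi(z)\,x_t\,e\left(\frac{x_t^2\tau-y_t^2\overline\tau}{12}\right),\\
B_t(\tau)&:=v^{\frac32}\sum_{z\in\OO}\varphi(z)\,y_t\,e\left(\frac{x_t^2\tau-y_t^2\overline\tau}{12}\right).
\end{align*}
These are Siegel theta functions of $L_0$ with linear polynomials, paired with $\varphi$. By \cite[Theorem 4.1]{Bo} and \eqref{eigen}, they transform with the character $\psi^2$ and with weights $1$ and $-1$, respectively. They and their derivatives decay exponentially as $v\to\infty$, locally uniformly in $t$. The differential equation in the next proof is of the kind used by Kudla and Millson \cite{KM} and by Zwegers \cite{Zw}.

\begin{lemma}\label{constant}
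The inner product $\kappa:=\langle A_t,\eta^2\rangle$ is independent of $t$ and positive.
\end{lemma}

\begin{proof}
Let $R:=2i\frac{\partial}{\partial\tau}-\frac1v$ be the raising operator in weight $-1$. Using $\frac{\partial x_t}{\partial t}=y_t$ and $\frac{\partial y_t}{\partial t}=x_t$, we compute
\[
\frac{\partial A_t}{\partial t}=v^{\frac12}\sum_{z\in\OO}\varphi(z)\,y_t\left(1-\frac{2\pi}3vx_t^2\right)e\left(\frac{x_t^2\tau-y_t^2\overline\tau}{12}\right)=2R(B_t).
\]
By Stokes' Theorem, $R(B_t)$ is orthogonal to the holomorphic cusp form $\eta^2$. Thus $\kappa$ does not depend on $t$. At $t=0$, \eqref{seed} gives
\[
A_0=2v^{\frac12}\left(\vartheta_{3,1}\overline{\theta_{1,0}}+\vartheta_{3,2}\overline{\theta_{1,1}}\right)=2v^{\frac12}\left(|\theta_{1,0}|^2+|\theta_{1,1}|^2\right)\eta^2,
\]
and hence $\kappa>0$.
\end{proof}

\subsection{Cusp forms of large order}
Let $\nu\in\OO$ satisfy $\nu\nu'=-m$. For $r,s\in\Z$ we write $w:=s+r\sqrt3$ and set
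\[
\Phi_\nu(r,s):=\begin{cases}\varphi\left(\frac w\nu\right)&\text{if }w\in\nu\OO,\\0&\text{otherwise.}\end{cases}
\]
Since $\frac{2m\sqrt3}\nu$ and $\frac{6m}\nu$ lie in $L_0$, this depends only on $r\pmod{2m}$ and $s\pmod{6m}$. Define
\begin{equation}\label{fnu}
f_\nu:=\eta^2\sum_{r\ (\mathrm{mod}\ 2m)}\ \sum_{s\ (\mathrm{mod}\ 6m)}\Phi_\nu(r,s)\,\theta_{3m,s}\,\ee_r.
\end{equation}

\begin{proposition}\label{innerproduct}
We have $f_\nu\in S_{\frac32}(V_m)$ and $\ord(f_\nu)\geq\frac1{12}$. Moreover
\[
\langle\vartheta_m,f_\nu\rangle=\sgn(\nu)\sqrt{\frac m3}\,\kappa.
\]
\end{proposition}

\begin{proof}
We have $Q(\frac w\nu)=\frac{r^2}{4m}-\frac{s^2}{12m}$. Thus the sublattice $L_1:=\nu^{-1}(6m\Z+2m\sqrt3\,\Z)$ of $L_0$ has the dual $\nu^{-1}\OO$ and the Weil representation $\rho_m\otimes\overline{\rho_{3m}}$. Pulling back a function from $\OO/L_0$ to $\OO/L_1$ and extending it by zero to $\nu^{-1}\OO/L_1$ intertwines the Weil representations of $L_0$ and $L_1$. This map sends $\varphi$ to $\Phi_\nu$. If we view $\Phi_\nu$ as a matrix, then \eqref{eigen} therefore gives
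\[
\rho_m(\gamma)\,\Phi_\nu=\psi^2(\gamma)\,\Phi_\nu\,\rho_{3m}(\gamma).
\]
Since $f_\nu=\eta^2\Phi_\nu\theta_{3m}$, the first two claims follow.

Because $\Phi_{-\nu}=-\Phi_\nu$, we may assume for the last claim that $\nu>0$. Write $\nu=\sqrt m\,e^t$, so that $\nu'=-\sqrt m\,e^{-t}$. If $w=\nu z$, then $r=\sqrt{\frac m3}\,x_t$ and $s=\sqrt m\,y_t$. Hence
\[
v^{\frac12}\sum_{r,s\in\Z}\Phi_\nu(r,s)\,r\,e\left(\frac{r^2\tau}{4m}-\frac{s^2\overline\tau}{12m}\right)=\sqrt{\frac m3}\,A_t(\tau).
\]
We multiply by $v\overline{\eta^2}$ and integrate. The left-hand side becomes $\langle\vartheta_m,f_\nu\rangle$, and Lemma \ref{constant} finishes the proof.
\end{proof}

\subsection{Projection to the irreducible pieces}
For the rest of this section let $m=3a^2-b^2\in\mathcal N$ with $\gcd(a,b)=1$, and put $\nu_0:=b+a\sqrt3$. No rational prime divides $\nu_0$. Consequently $4\nmid m$, $9\nmid m$, and every prime $p\geq5$ dividing $m$ splits in $\OO$. If $\varpi$ generates a prime ideal above such a $p$, then $\varpi\varpi'=\pm p\equiv1\pmod3$. Thus
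\begin{equation}\label{sign}
\sgn\left(\frac{\varpi'}{\varpi}\right)=\leg p3.
\end{equation}
We let $\sigma_p$ and $P_p$ act on $\Phi_\nu$ through the variable $r$.

\begin{lemma}\label{action}
Let $\nu\in\OO$ satisfy $\nu\nu'=-m$, and let $p^e\,\|\,m$ with $e\geq1$.
\begin{enumerate}
\item If $p\in\{2,3\}$, then $\sigma_p\Phi_\nu=-\Phi_\nu$.
\item Let $p\geq5$, and suppose that $\varpi^e\mid\nu$, where $\pp=\varpi\OO$ is a prime ideal above $p$. Then
\[
\sigma_p\Phi_\nu=\Phi_{\nu(\varpi'/\varpi)^e},\qquad\text{and, if }e\geq2,\qquad P_p\Phi_\nu=\frac1p\,\Phi_{\nu\varpi'/\varpi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi_\nu(r,s)$ is a product of local factors, one for each prime $\ell$. For $\ell\geq5$, the factor is the characteristic function of the condition that $\frac w\nu$ is integral at $\ell$. For $\ell\in\{2,3\}$ it is $\varphi_\ell(\frac w\nu)$, where we extend $\varphi_\ell$ multiplicatively to the elements that are units at $\ell$, and by zero to all others. The factor at $\ell$ depends on $r$ only modulo the $\ell$-part of $2m$. Hence $\sigma_p$ and $P_p$ affect only the factor at $p$, and $\sigma_p$ replaces $w$ by $w'$ in it.

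(1) Let $\lambda:=1+\sqrt3$ if $p=2$, and $\lambda:=\sqrt3$ if $p=3$. On the support of the factor at $p$, the number $\frac w\lambda$ is a unit at $p$. As $\varphi_p$ is invariant under conjugation, passing from $w$ to $w'$ multiplies the factor by $\varphi_p(\frac{\lambda'}\lambda)$. This equals $\varphi_2(\sqrt3-2)=-1$ for $p=2$, and $\varphi_3(-1)=-1$ for $p=3$.

(2) Multiplying $\nu$ by a power of $\frac{\varpi'}\varpi$ leaves the factors at $\ell\neq p$ unchanged, because $\varphi_2(\frac{\varpi'}\varpi)=\varphi_3(\frac{\varpi'}\varpi)=1$. The factor at $p$ is the characteristic function of $w\in\pp^e$, and $\sigma_p$ turns it into that of $w\in(\pp')^e$. This gives the first formula.

Now let $e\geq2$. Among the $p$ numbers $w+\frac{2mj}p\sqrt3$, exactly one lies in $\pp^e$ if $w\in\pp^{e-1}$, and none does otherwise. Moreover, for $w\in\pp$ we have $p\mid r$ if and only if $w\in\pp'$. So $P_p$ turns the factor into $\frac1p$ times the characteristic function of $w\in\pp^{e-1}\pp'$.
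\end{proof}

\begin{proposition}\label{projection}
Let $\alpha$ be odd, with $\alpha_p=-1$ for all $p\mid\gcd(m,6)$, and put $f:=P_{m,\alpha}f_{\nu_0}$.
\begin{enumerate}
\item We have $f\neq0$ and $\ord(f)\geq\frac1{12}$.
\item We have $\langle\vartheta_{m,\alpha},f\rangle\neq0$ if and only if $\alpha=\alpha^{(m)}$.
\item We have $\ord(f)=\frac1{12}$ if and only if $3\mid m$ and $\alpha_p=1$ for all $p\neq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $f$ is given by \eqref{fnu} with $\Phi^*:=P_{m,\alpha}\Phi_{\nu_0}$ in place of $\Phi_\nu$. We expand \eqref{projector} using Lemma \ref{action}, applying $\sigma_p$ before $P_p$ at each prime. The factors of \eqref{projector} at $2$ and $3$ act as the identity. Thus $\Phi^*$ is a linear combination of functions $\Phi_\nu$, where each $\nu$ is $\nu_0$ times a product of quotients $\frac{\varpi'}\varpi$. Exactly one term has $\nu\OO=\nu_0\OO$, namely $2^{-k}\Phi_{\nu_0}$, where $k$ is the number of primes $p\geq5$ dividing $m$.

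(1) We evaluate at $w=\nu_0$. All ideals $\nu\OO$ have norm $m$, so the other terms vanish and $\Phi^*(a,b)=2^{-k}$. Next, $\Phi^*(-r,-s)=-\Phi^*(r,s)$ because $\varphi$ is odd, and $\Phi^*(-r,s)=-\Phi^*(r,s)$ because $\alpha$ is odd. Hence $\Phi^*$ is even in $s$. The series $\theta_{3m,s}$ with $0\leq s\leq3m$ have distinct orders and so are linearly independent. Thus $f\neq0$. The bound for the order is clear.

(2) We have $\langle\vartheta_{m,\alpha},f\rangle=\langle\vartheta_m,f\rangle$. By Proposition \ref{innerproduct}, Lemma \ref{action}, and \eqref{sign}, this equals
\[
\sgn(\nu_0)\sqrt{\frac m3}\,\kappa\prod_{\substack{p^e\|m\\p\geq5}}\frac12\left(1+\alpha_p\leg p3^e\right)\prod_{p^2\mid m}\left(1-\frac1p\leg p3\right).
\]
Since $\kappa>0$ and $\leg23=-1$, the claim follows from \eqref{alpham}.

(3) The coefficient of $q^{\frac1{12}}$ in $f$ is $\sum_r\Phi^*(r,0)\ee_r$. It can be non-zero only if $\frac{r^2}{4m}\equiv\frac1{12}\pmod1$ is solvable. This requires $3\mid m$ and $m\not\equiv2\pmod4$. So if $3\nmid m$ or if $m$ is even, then both conditions in (3) fail.

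Let $m$ be odd and divisible by $3$. For $p\geq5$ we have $\Phi_\nu(a_pr,0)=\Phi_\nu(r,0)$ for all $\nu$, whereas $\Phi^*(a_pr,0)=\alpha_p\Phi^*(r,0)$. Hence the coefficient vanishes if $\alpha_p=-1$ for some $p\geq5$. Finally suppose that $\alpha_p=1$ for all $p\geq5$. The number $w=\frac m3\sqrt3$ is divisible by every $\nu$ that occurs. The quotient is coprime to $6$, and $\varphi(\frac w\nu)=\pm1$ does not depend on $\nu$. Therefore
\[
\Phi^*\left(\frac m3,0\right)=\pm\prod_{p^2\mid m}\left(1-\frac1p\right)\neq0.\qedhere
\]
\end{proof}

\section{Minimal growth}\label{sec:proof}

\subsection{Classification of the cusp forms of large order}
For odd $\alpha$, let $X_{m,\alpha}$ be the subspace of $S_{\frac32}(W_{m,\alpha})$ consisting of $0$ and the forms of order at least $\frac1{12}$.

\begin{proposition}\label{classification}
We have $\dim X_{m,\alpha}\leq1$. If $0\neq f\in X_{m,\alpha}$, then $m\in\mathcal N$ and $\alpha_p=-1$ for all $p\mid\gcd(m,6)$. Furthermore
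\[
\ord(f)\in\left\{\frac1{12},\ \frac1{12}+\frac1{4n}\right\},\qquad\text{where}\quad n=\begin{cases}3m&\text{if }3\nmid m,\\ \frac m3&\text{if }3\mid m.\end{cases}
\]
\end{proposition}

\begin{proof}
Division by $\eta^2$ embeds $X_{m,\alpha}$ into $M_{\frac12}(W_{m,\alpha}\otimes\psi^{-2})$. Proposition \ref{serrestark} then bounds the dimension. If $f\neq0$, it also gives an isomorphism $W_{m,\alpha}\cong W_{n,\beta}\otimes\psi^2$ for some $(n,\beta)$, together with the two possibilities for $\ord(f)$. We now determine $n$ by comparing the eigenvalues of $T$. Consider the congruence
\begin{equation}\label{exponents}
\frac{r^2}{4m}-\frac{s^2}{4n}\equiv\frac1{12}\pmod1.
\end{equation}
It has a solution $s$ for every $r$ that satisfies the hypothesis of Lemma \ref{support} for $(m,\alpha)$. It also has a solution $r$ for $s=1$.

Taking $r=1$, we see that $\ord_p(4m)>\ord_p(12)$ implies $\ord_p(n)\geq\ord_p(m)$. Taking $s=1$ gives the same statement with $m$ and $n$ interchanged. So $\ord_p(m)=\ord_p(n)$, unless $p=3$ and the two valuations are $0$ and $1$. Hence either $n=m$, or $n=3m$ with $3\nmid m$, or $m=3n$ with $3\nmid n$.

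We next exclude $n=m$. In this case \eqref{exponents} reads
\[
3\left(r^2-s^2\right)\equiv m\pmod{12m},
\]
and so $\ord_2(r^2-s^2)=e:=\ord_2(m)$. Suppose first that $e\geq1$. Lemma \ref{support} allows us to take $r=2^j$ with $j:=\lfloor\frac{e-1}2\rfloor$. If $\ord_2(s)\neq j$, then $\ord_2(r^2-s^2)\leq2j<e$. If $\ord_2(s)=j$, then $\ord_2(r^2-s^2)\geq2j+3>e$. Both are impossible. If $e=0$, then we may take $r=1$ as well as $r=2$. The first choice gives $m\equiv3\pmod4$, and the second gives $m\equiv1\pmod4$. This is again a contradiction, so $n$ has the stated value.

We now show that $m\in\mathcal N$. If $n=3m$, then $s=1$ gives $3r^2\equiv1+m\pmod{12m}$, and in particular $m\equiv2\pmod3$. If $m=3n$, then $r=1$ gives $3s^2\equiv1-n\pmod{12n}$, and in particular $n\equiv1\pmod3$. Put $k:=\min(m,n)$. In both cases there is an integer $d$ with $d^2\equiv3\pmod k$. The ideal of $\OO$ generated by $k$ and $d+\sqrt3$ has norm $k$ and is divisible by no rational prime. As it is principal, we have $\pm k=x^2-3y^2$ with $\gcd(x,y)=1$. Here $3\nmid x$, and the sign is fixed by reducing modulo $3$. Thus $m=3y^2-x^2$ in the first case, and $m=3x^2-(3y)^2$ in the second. Either way $m\in\mathcal N$.

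It remains to determine $\alpha_2$ and $\alpha_3$. If $m$ is even, then $\ord_2(m)=\ord_2(n)=1$. If we had $\alpha_2=1$, we could take $r=4$ in \eqref{exponents}. This would give $\ord_2(\frac{s^2}{4n})=-2$, although that valuation is odd. If $3\mid m$ and $\alpha_3=1$, we could take $r=3$. The left-hand side of \eqref{exponents} would then be integral at $3$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{duality}, we have $c(m,\alpha)\geq2$ if and only if $X_{m,\alpha}$ is not orthogonal to $\vartheta_{m,\alpha}$. By Proposition \ref{classification}, this space is zero unless $m\in\mathcal N$ and $\alpha_p=-1$ for all $p\mid\gcd(m,6)$.

Assume that these conditions hold, as they do for $\alpha=\alpha^{(m)}$. By Proposition \ref{projection} (1), the space $X_{m,\alpha}$ is spanned by $f=P_{m,\alpha}f_{\nu_0}$. By Proposition \ref{projection} (2), this form fails to be orthogonal to $\vartheta_{m,\alpha}$ exactly when $\alpha=\alpha^{(m)}$. This proves the first assertion.

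For $\alpha=\alpha^{(m)}$, Proposition \ref{duality} now gives $c(m,\alpha)=24\ord(f)$. By Proposition \ref{projection} (3), this equals $2$ precisely in the second case of the theorem. In the other two cases it equals $2+\frac6n$ by Proposition \ref{classification}. This is $2+\frac2m$ if $3\nmid m$, and $2+\frac{18}m$ if $3\mid m$.\qed

\subsection{Proof of Corollaries \ref{corbound}, \ref{corDMZ}, and \ref{corp}}
We first note that every prime $p\equiv11\pmod{12}$ lies in $\mathcal N$. Indeed, $p$ splits in $\OO$, and a generator of a prime ideal above it has norm $-p$ by \eqref{sign}. Multiplying this generator by $3+\sqrt3$, which has norm $6$, gives an element of norm $-6p$. Since $6p$ is squarefree, we also have $6p\in\mathcal N$.

The smallest $m>2$ in the first case of Theorem \ref{main} is $11$, which gives the value $\frac{24}{11}$. The multiples of $3$ in $\mathcal N$ begin with $3$, $39$, and $66$, and the first two belong to the second case. So the largest value in the third case is $2+\frac{18}{66}=\frac{25}{11}$. Moreover $c(m,\alpha)\leq2+\frac{18}m$ for all $(m,\alpha)$, and $\mathcal N$ is infinite. This proves Corollary \ref{corbound}.

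The spaces $W_{m,\alpha}$ are mutually orthogonal, so Proposition \ref{duality} shows that
\[
c\Big(\sum_\alpha\vartheta_{m,\alpha}\Big)=\max_\alpha c(m,\alpha).
\]
In the theta decomposition of a mock Jacobi form of index $m$, the term $q^ne^{2\pi irz}$ corresponds to the exponent $n-\frac{r^2}{4m}$. A pole of order less than one produces no terms with $n<0$, so a minimizing form is a weak mock Jacobi form. Hence $D(m)=\frac m6\max_\alpha c(m,\alpha)$, and Corollary \ref{corDMZ} follows from Theorem \ref{main}.

Finally let $p\geq5$ be prime. If $6p\in\mathcal N$, then $p$ splits in $\OO$ and $2p\equiv1\pmod3$, so that $p\equiv11\pmod{12}$. We saw the converse above. For such $p$ we have $\alpha^{(6p)}=(-1,-1,-1)$, and the third case of Theorem \ref{main} gives the value $2+\frac3p$. This proves Corollary \ref{corp}.\qed

\end{document}
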